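\documentclass[10pt,a4paper,fleqn]{article}

\usepackage[margin=25mm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{dsfont}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\allowdisplaybreaks

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\eqd}{\stackrel{\mathrm{d}}{=}}
\newcommand{\lecx}{\le_{\mathrm{cx}}}
\newcommand{\1}{\mathds{1}}
\newcommand{\de}{\mathrm{\,d}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Copulas farthest from independence\\ in arbitrary dimension}
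\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let \(\Pi_d\) be the \(d\)-variate independence copula. Confirming a conjecture of Catalano and Lavenant, Ansari showed that the two Fr\'echet--Hoeffding bounds are the bivariate copulas farthest from \(\Pi_2\) in quadratic Wasserstein distance. We solve the problem in every dimension. The maximizers are exactly the \(2^{d-1}\) copulas supported on a main diagonal of the cube, and the maximal squared distance is an explicit rational number, equal to \(181/840\) for \(d=3\). The same extremal structure holds for every symmetric log-concave marginal, so that the uniform case and Schrott's Gaussian theorem are instances of one result. The proof uses a sequential coupling and a sharp convex-order inequality for log-concave smoothing. We also prove the bivariate statement for the Euclidean Wasserstein distance of order \(1\). In contrast, it is false for every finite order \(p\ge10\), and the quadratic statement is false for general symmetric marginals.
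\end{abstract}

\section{Introduction}\label{sec:intro}

The Wasserstein distance between a joint law and the product of its marginals can be turned into a dependence coefficient once its largest possible value is known; see \cite{MS,CL,DG}. For two uniform marginals and quadratic Euclidean cost, Catalano and Lavenant \cite[Remark~3]{CL} conjectured that this value is attained on the two diagonals of the square. Ansari \cite{An} proved the conjecture, with maximal squared distance \(1/10\) and no further maximizers. Schrott \cite{Sch} had earlier solved the problem for any number of standard Gaussian marginals. Neither result covers three or more uniform marginals. The trivariate case is stated as an open problem by De Keyser and Gijbels \cite[Example~1]{DG}.

Theorem~\ref{thm:main} solves the uniform problem in all dimensions, including the equality cases. It is a special case of Theorem~\ref{thm:lc}, which treats products of symmetric log-concave laws. In Section~\ref{sec:other}, we ask whether the diagonals remain extremal for all orders of the Wasserstein distance and for all marginals. Both answers are negative, already in dimension two.

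\subsection{Main results}

For probability measures \(\alpha,\beta\) on \(\R^d\) and \(1\le p<\infty\), set
\[
 \cW_p^p(\alpha,\beta):=\inf_{X\sim\alpha,\ Y\sim\beta}\E|X-Y|^p,
\]
where \(|\cdot|\) is always the Euclidean norm. Let \(\cC_d\) be the set of \(d\)-variate copulas, each identified with the measure it induces on \([0,1]^d\). Thus \(\Pi_d\) is the Lebesgue measure. For \(Z\sim\cU(0,1)\), let \(M_d\) be the law of \((Z,\dots,Z)\). Let \(\cM_d\) consist of the \(2^{d-1}\) laws of vectors each of whose coordinates is either \(Z\) or \(1-Z\).

\begin{theorem}[Farthest copulas in dimension \(d\)]\label{thm:main}
Let \(d\ge2\). Every \(C\in\cC_d\) satisfies
\begin{align}\label{eq:main}
 \cW_2^2(C,\Pi_d)\le w_d:=\frac d6-\frac1{(2d+1)!}\sum_{j=0}^{d-1}(-1)^j\binom{2d}{j}(d-j)^{2d+1},
\end{align}
and equality holds if and only if \(C\in\cM_d\).
\end{theorem}

The first values are \(w_2=1/10\), \(w_3=181/840\) and \(w_4=1537/4536\).

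For the general result, let \(\cS\) be the class of laws on \(\R\) with an even log-concave density. Given a law \(\nu\) on \(\R\), write \(\Gamma_d(\nu)\) for the set of laws on \(\R^d\) with all marginals equal to \(\nu\). Write \(\Delta_\nu\) for the law of \((\eta,\dots,\eta)\), where \(\eta\sim\nu\).

\begin{theorem}[Symmetric log-concave product measures]\label{thm:lc}
Let \(d\ge2\) and \(\mu_1,\dots,\mu_d\in\cS\). Let \(\nu\) be any law on \(\R\) with finite second moment and mean \(\bar\nu\). Then
\begin{align}\label{eq:lc}
 \cW_2(\pi,\mu_1\otimes\dots\otimes\mu_d)\le\cW_2(\Delta_\nu,\mu_1\otimes\dots\otimes\mu_d)
 \qquad\text{for all }\pi\in\Gamma_d(\nu).
\end{align}
If \(\mu_1=\dots=\mu_d\), the equality cases are as follows.
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item If \(\nu\) is symmetric about \(\bar\nu\), equality holds exactly for the laws of \((\bar\nu+\varepsilon_k(\eta-\bar\nu))_{k\le d}\), where \(\eta\sim\nu\) and \(\varepsilon\in\{-1,1\}^d\).
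\item Otherwise, equality holds only for \(\pi=\Delta_\nu\).
\end{enumerate}
\end{theorem}

We call the laws in (i) \emph{signed diagonal couplings}. Taking \(\mu_k=\nu=\mu\), we see that they are precisely the couplings farthest from independence whenever \(\mu\) has a symmetric log-concave density. Examples are the uniform, Gaussian, Laplace, logistic and \(\operatorname{Beta}(a,a)\) laws with \(a\ge1\).

Theorem~\ref{thm:main} also supplies the normalizing constant for a multivariate version of the coefficient in \cite[Corollary~1.2]{An}.

\begin{corollary}\label{cor:coef}
Let \(X=(X_1,\dots,X_d)\) have continuous marginal distribution functions and copula \(C\). Put \(\mathfrak D(X):=\cW_2(C,\Pi_d)/\sqrt{w_d}\). Then
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item \(0\le\mathfrak D(X)\le1\),
\item \(\mathfrak D(X)=0\) if and only if \(X_1,\dots,X_d\) are mutually independent,
\item \(\mathfrak D(X)=1\) if and only if every pair \((X_i,X_j)\) is comonotone or countermonotone.
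\end{enumerate}
\end{corollary}

\begin{remark}
\begin{enumerate}[label=\textnormal{(\alph*)}]
\item The case \(d=2\) of Theorem~\ref{thm:main} is \cite[Theorem~1.1]{An}, and in that case our coupling reduces to Ansari's. We take two ideas from his paper: to copy one coordinate of the diagonal transport, and to compare conditional probabilities in convex order. The new ingredients are a convex-order inequality for a class of laws closed under convolution, and a supermartingale that allows the comparison to be iterated.
\item For standard Gaussian \(\mu_k\), Theorem~\ref{thm:lc} is \cite[Theorem~4.1]{Sch}. The formulation with an arbitrary marginal \(\nu\) comes from there. Schrott estimates the Hessian of a Brenier potential by Gaussian isoperimetry in \(\R^d\). Our argument uses isoperimetry only on the line, where half-lines are extremal for every law in \(\cS\).
\end{enumerate}
\end{remark}

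\subsection{Sketch of the proof}

Let \(U_k\sim\mu_k\) be independent, and put \(S_k:=U_k+\dots+U_d\) and \(S:=S_1\). The optimal transport to the diagonal sends \((U_1,\dots,U_d)\) to the point of rank \(Z:=F_S(S)\). Given \(U_1,\dots,U_{k-1}\), the conditional rank of \(Z\) is \(F_{S_k}(S_k)\). Hence the \(U_k\) can be generated from \(Z\) one at a time: read off \(S_k\) from the current conditional rank of \(Z\), and draw \(U_k\) from its conditional law given \(S_k\).

For an arbitrary vector \(X\sim C\), we run the same procedure, but in step \(k\) we use the conditional rank of \(X_k\). This produces independent variables \(V_k\sim\mu_k\). We prove that
\begin{align}\label{eq:sketch}
 \PP(V_k\le t,\,X_k\le v)\ge\PP(U_k\le t,\,Z\le v)\qquad\text{for all }k,t,v.
\end{align}
In other words, \((V_k,X_k)\) dominates \((U_k,Z)\) in the supermodular order. So no coordinate costs more than it does in the diagonal transport.

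The reason for \eqref{eq:sketch} is that the earlier steps reveal most about the event \(\{X_k\le v\}\) when all coordinates of \(X\) agree. For one step, this is Proposition~\ref{prop:cx}: among all events of given probability determined by a sum \(U+R\), a half-line has the largest conditional probability given \(U\), in convex order. Proposition~\ref{prop:compare} combines the steps. In the equality case, the first step alone forces each coordinate to be comonotone or countermonotone with the first.

\subsection{Other orders and other marginals}\label{sec:other}

For the Manhattan ground metric, the bivariate problem of order \(1\) is settled by results of M\'ori and Sz\'ekely \cite{MoSz} and Nies, Staudt and Munk \cite{NSM}. These rely on the additive form of that metric; see \cite[Proposition~2]{CL}. For the Euclidean metric, we prove the following.

\begin{theorem}[Order one]\label{thm:W1}
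Every \(C\in\cC_2\) satisfies
\[
 \cW_1(C,\Pi_2)\le\frac16+\frac{\sqrt2}{12}\log(1+\sqrt2),
\]
and equality holds if and only if \(C\in\cM_2\).
\end{theorem}

One might now expect the diagonals to be extremal for all \(p\) and \(d\). They are not. Note that, by reflection, all members of \(\cM_d\) have the same distance from \(\Pi_d\).

\begin{theorem}[Failure for other orders]\label{thm:fail}
In each of the following cases, there is \(C\in\cC_d\) with \(\cW_p(C,\Pi_d)>\cW_p(M_d,\Pi_d)\):
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item \(d=2\) and \(10\le p<\infty\);
\item \(d\ge3\) and \(p\) is sufficiently large, depending on \(d\);
\item \(1\le p<2\) and \(d\) is sufficiently large, depending on \(p\).
\end{enumerate}
\end{theorem}

In particular, \(p=2\) is the smallest order for which the diagonals are extremal in every dimension. The hypotheses on the marginals in Theorem~\ref{thm:lc} cannot be dropped either.

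\begin{proposition}[Failure for other marginals]\label{prop:marg}
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item For every \(d\ge2\), there is a symmetric, finitely supported law \(\mu\) such that no signed diagonal coupling maximizes \(\cW_2(\cdot,\mu^{\otimes d})\) over \(\Gamma_d(\mu)\).
\item Let \(\mu\) have finite second moment and no center of symmetry. Then \eqref{eq:lc} fails for \(d=2\), \(\mu_1=\mu_2=\mu\) and \(\nu=\frac12(\delta_{-1}+\delta_1)\).
\end{enumerate}
\end{proposition}

We do not determine all pairs \((p,d)\) for which the diagonals are extremal. For \(d=2\), the orders \(p\in(1,10)\setminus\{2\}\) are left open. So is the case of Theorem~\ref{thm:lc} in which \(\mu_k=\nu\) is log-concave but not symmetric.

\subsection{Organization of the paper}

Section~\ref{sec:prelim} states the known facts that we use. Section~\ref{sec:diag} computes the transport to the diagonal. Section~\ref{sec:cx} proves the convex-order inequality and identifies its equality cases. Section~\ref{sec:coupling} builds the sequential coupling and establishes \eqref{eq:sketch}. The results stated above are proved in Section~\ref{sec:proofs}.

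\section{Preliminaries}\label{sec:prelim}

We write \(F_X\) for the distribution function of \(X\) and \(F_X^{-1}\) for its left-continuous quantile function on \((0,1)\). The same notation is used for laws and conditional laws. We put \(e:=(1,\dots,1)\). Standard facts on optimal transport can be found in \cite{San}.

\subsection{Conditional ranks}

Let \(X\) be a random variable and \(V\) a random vector, and let \(\Theta\sim\cU(0,1)\) be independent of \((X,V)\). The \emph{conditional rank} of \(X\) given \(V\), randomized by \(\Theta\), is
\[
 \xi:=(1-\Theta)F_{X|V}(X-)+\Theta F_{X|V}(X).
\]
By \cite[Section~3]{Ru}, \(\xi\) is uniform and independent of \(V\), and \(X=F_{X|V}^{-1}(\xi)\) almost surely. Hence, for every \(v\),
\begin{align}\label{eq:rank}
 \{X\le v\}=\{\xi\le\PP(X\le v\mid V)\}\qquad\text{almost surely}.
\end{align}

\subsection{Convex order}

For \(A,B\) with values in \([0,1]\), we write \(A\lecx B\) if \(\E\varphi(A)\le\E\varphi(B)\) for all continuous convex \(\varphi\colon[0,1]\to\R\). If \(\E A=\E B\), then
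\[
 \E\varphi(B)-\E\varphi(A)=\int_{(0,1)}\Bigl(\int_w^1\bigl[\PP(B\ge t)-\PP(A\ge t)\bigr]\de t\Bigr)\,\varphi''(\mathrm dw).
\]
This identity gives two standard facts; see \cite[Section~3.A]{SS}.
\begin{enumerate}[label=(C\arabic*)]
\item\label{C1} Suppose that \(\E A=\E B\) and that, for some \(t_0\in[0,1]\), the difference \(\PP(A\ge t)-\PP(B\ge t)\) is nonnegative on \((0,t_0)\) and nonpositive on \((t_0,1)\). Then \(A\lecx B\).
\item\label{C2} If \(A\lecx B\) and \(\E\varphi(A)=\E\varphi(B)\) for one continuous strictly convex \(\varphi\), then \(A\eqd B\).
\end{enumerate}

\subsection{Log-concave laws}

The class \(\cS\) is closed under convolution, and its members have moments of all orders. The support of \(\mu\in\cS\) is a symmetric interval, on which \(F_\mu\) is strictly increasing. A log-concave density \(\rho\) satisfies
\begin{align}\label{eq:TP2}
 \rho(t-u)\rho(t'-u')\ge\rho(t-u')\rho(t'-u)\qquad\text{for }t\le t',\ u\le u'.
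\end{align}
We need two further facts.
\begin{enumerate}[label=(L\arabic*)]
\item\label{L1} Let \(U,R\) be independent with laws in \(\cS\), and let \(\chi\) be nondecreasing with at most linear growth. Then \(t\mapsto\E[\chi(U)\mid U+R=t]\) is nondecreasing on the interior of the support of \(U+R\). This follows from \eqref{eq:TP2} and is a special case of Efron's theorem \cite{Ef}.
\item\label{L2} Let \(\mu\in\cS\), and let \(B\subseteq\R\) be closed with \(\mu(B)\ge F_\mu(t)\in(0,1)\). Then \(\mu(B+[-\delta,\delta])\ge F_\mu(t+\delta)\) for all \(\delta>0\). This is Bobkov's isoperimetric inequality on the line \cite[Proposition~2.1]{Bob}.
\end{enumerate}

\section{The optimal transport to the diagonal}\label{sec:diag}

Let \(U_k\sim\mu_k\in\cS\) be independent and \(S:=U_1+\dots+U_d\). For \(\nu\) as in Theorem~\ref{thm:lc}, put \(G:=F_\nu^{-1}\circ F_S\). The computation in \cite[Section~3]{An} extends as follows.

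\begin{proposition}[Cost of the diagonal]\label{prop:diag}
The map \(u\mapsto G(u_1+\dots+u_d)\,e\) is an optimal transport from \(\mu_1\otimes\dots\otimes\mu_d\) to \(\Delta_\nu\), and
\begin{align}\label{eq:diag}
 \cW_2^2(\Delta_\nu,\mu_1\otimes\dots\otimes\mu_d)=\sum_{k=1}^d\E U_k^2+d\int y^2\de\nu(y)-2\,\E[S\,G(S)].
\end{align}
In particular, \(\cW_2^2(M_d,\Pi_d)=w_d\).
\end{proposition}

\begin{proof}
For \(\eta\sim\nu\), the only term of \(\sum_k\E(U_k-\eta)^2\) that depends on the coupling is \(-2\E[S\eta]\). It is smallest for the comonotone choice \(\eta=G(S)\). This proves \eqref{eq:diag}.

Now let \(\mu_k=\nu=\cU(-\frac12,\frac12)\), so that \(G=F_S-\frac12\). Let \(S'\) be an independent copy of \(S\). Then \(H:=d+S'-S\) is a sum of \(2d\) independent \(\cU(0,1)\) variables, and
\[
 2\E[S\,G(S)]=\E[S\operatorname{sign}(S-S')]=\E(S-S')_+=\int_0^dF_H(x)\de x.
\]
Inserting the Irwin--Hall formula \(F_H(x)=\frac1{(2d)!}\sum_j(-1)^j\binom{2d}j(x-j)_+^{2d}\) gives \(w_d\).
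\end{proof}

\section{A sharp convex-order inequality for log-concave smoothing}\label{sec:cx}

In this section, \(U\) and \(R\) are independent real random variables with laws in \(\cS\), and \(S:=U+R\). For measurable \(f\colon\R\to[0,1]\), define
\[
 (Kf)(u):=\E f(u+R).
\]
This function is continuous because \(R\) has a density. Smoothing the indicator of a half-line gives
\[
 g_v(u):=F_R\bigl(F_S^{-1}(v)-u\bigr),\qquad 0<v<1.
\]
We also set \(g_0:=0\) and \(g_1:=1\), so that \(\E g_v(U)=v\) for all \(v\in[0,1]\).

The first lemma is a form of the Neyman--Pearson lemma. Its Gaussian case is the shift inequality of \cite{KL}.

\begin{lemma}[Shift inequality]\label{lem:shift}
Let \(r\) belong to the support of \(R\), and suppose that \((Kf)(u)\ge F_R(r)\). Then
\[
 (Kf)(u')\ge F_R(r-|u-u'|)\qquad\text{for all }u'\in\R.
\]
\end{lemma}

\begin{proof}
After translating and possibly reflecting \(f\), we may assume that \(u=0\) and \(u'=\delta>0\). We may also assume that \(r\) is an interior point of the support, since a left endpoint is trivial and a right endpoint follows by a limit.

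Let \(\rho\) be the density of \(R\) and \(\kappa:=\rho(r-\delta)/\rho(r)\ge0\). By \eqref{eq:TP2}, the function \(\rho(x-\delta)-\kappa\rho(x)\) is nonpositive for \(x\le r\) and nonnegative for \(x>r\). The same is true of \(f(x)-\1_{\{x\le r\}}\). Integrating the product of the two functions gives
\[
 (Kf)(\delta)-F_R(r-\delta)\ge\kappa\bigl((Kf)(0)-F_R(r)\bigr)\ge0.\qedhere
\]
\end{proof}

\begin{proposition}[Half-lines are maximal in convex order]\label{prop:cx}
Let \(f\colon\R\to[0,1]\) be measurable and \(v:=\E f(S)\). Then
\[
 (Kf)(U)\lecx g_v(U).
\]
\end{proposition}

\begin{proof}
Put \(h:=Kf\). Both variables have mean \(v\), so we may assume that \(0<v<1\). Let \(q:=F_S^{-1}(v)\) and
\[
 D(w):=\PP(h(U)\ge w)-\PP(g_v(U)\ge w),\qquad0<w<1.
\]
If \(w=F_R(r)\), then \(\PP(g_v(U)\ge w)=F_U(q-r)\).

Suppose that \(D(w)>0\) for some \(w=F_R(r)\), and let \(B:=\{h\ge w\}\). Choose \(t\) with \(F_U(q-r)<F_U(t)<\PP(U\in B)\). Every \(w'\in(0,w)\) has the form \(F_R(r-\delta)\) with \(\delta>0\). By Lemma~\ref{lem:shift}, we have \(h\ge w'\) on \(B+[-\delta,\delta]\). Therefore \ref{L2} yields
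\[
 \PP(h(U)\ge w')\ge F_U(t+\delta)\ge F_U(q-r+\delta)=\PP(g_v(U)\ge w').
\]
Thus \(D(w)>0\) implies \(D\ge0\) on \((0,w)\). The claim follows from \ref{C1} with \(t_0:=\sup(\{D>0\}\cup\{0\})\).
\end{proof}

\begin{remark}
For \(U\) and \(R\) uniform on the same interval, Proposition~\ref{prop:cx} follows from \cite[Lemmas~4.1 and~4.3]{An}. For Gaussian \(U\) and \(R\), it is the one-dimensional case of Borell's noise stability theorem \cite{Bor}.
\end{remark}

\begin{lemma}[Equality cases]\label{lem:rigid}
Let \(d\ge2\), and let \(U_1,\dots,U_d\) be independent with common law \(\mu\in\cS\). Take \(U=U_1\) and \(R=U_2+\dots+U_d\). Let \(0<v<1\) and \(q:=F_S^{-1}(v)\). If \((Kf)(U)\eqd g_v(U)\), then there is \(\varepsilon\in\{-1,1\}\) with
\[
 f(S)=\1_{\{\varepsilon S\le q\}}\qquad\text{almost surely}.
\]
\end{lemma}

\begin{proof}
By symmetry, the statement is invariant under replacing \((f,v)\) by \((1-f,1-v)\). So we may assume that \(q\le0\). Put \(h:=Kf\). Reflecting \(f\) at the origin reflects \(h\) and preserves the hypothesis. We first show that, possibly after this reflection, \(h(U)=g_v(U)\) almost surely.

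Suppose that \(\mu\) has full support. Then \(0<h<1\) everywhere, and \(\ell:=F_R^{-1}\circ h\) is \(1\)-Lipschitz by Lemma~\ref{lem:shift}. Since \(\ell(U)\eqd q-U\), we have
\[
 \E|\ell(U_1)-\ell(U_2)|=\E|U_1-U_2|.
\]
Hence \(\ell\) is an isometry of \(\R\). As \(\E\ell(U)=q\), either \(\ell(u)=q-u\) for all \(u\), or \(\ell(u)=q+u\) for all \(u\), as required.

Suppose instead that \(\mu\) has support \([-a,a]\). Then \(q+a\in(-(d-1)a,a]\) lies in the support of \(R\). The continuous functions \(h\) and \(g_v\) have the same maximum on \([-a,a]\), namely \(F_R(q+a)\). Let \(h\) attain it at \(u_0\). Lemma~\ref{lem:shift} gives
\begin{align}\label{eq:cone}
 h(u)\ge F_R(q+a-|u-u_0|).
\end{align}
For small \(\delta>0\), it follows that
\[
 \mu([u_0-\delta,u_0+\delta])\le\PP\bigl(g_v(U)\ge F_R(q+a-\delta)\bigr)=\mu([-a,-a+\delta]).
\]
The density of \(\mu\) is nonincreasing in \(|u|\). If \(|u_0|<a\), the left side is therefore at least twice the right side for small \(\delta\), which is impossible. Thus \(u_0=-a\), after a reflection if necessary. Now \eqref{eq:cone} says that \(h\ge g_v\) on \([-a,a]\), and equality of the means gives \(h(U)=g_v(U)\).

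Finally, exchangeability of the \(U_k\) gives
\[
 \E[Sf(S)]=d\,\E[Uh(U)]=d\,\E[Ug_v(U)]=\E[S\1_{\{S\le q\}}].
\]
Since also \(\E f(S)=v\), the nonnegative variable \((S-q)(f(S)-\1_{\{S\le q\}})\) has mean zero. This proves the lemma.
\end{proof}

\section{Construction of sequential transport couplings}\label{sec:coupling}

Let \(U_k\sim\mu_k\in\cS\) be independent. Put \(S_k:=U_k+\dots+U_d\), \(F_k:=F_{S_k}\) and \(S:=S_1\).

Fix \(X\sim C\in\cC_d\). Let \(\Theta_1,\Lambda_1,\dots,\Theta_d,\Lambda_d\) be independent \(\cU(0,1)\) variables, independent of \(X\). We define \(V_1,\dots,V_d\) recursively. Given \(V_{<k}:=(V_1,\dots,V_{k-1})\), let \(\xi_k\) be the conditional rank of \(X_k\) given \(V_{<k}\), randomized by \(\Theta_k\). Then set
\begin{align}\label{eq:constr}
 T_k:=F_k^{-1}(\xi_k),\qquad V_k:=F_{U_k|S_k=T_k}^{-1}(\Lambda_k).
\end{align}
In particular, \(\xi_1=X_1\) and \(V_d=T_d\).

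\begin{lemma}[Properties of the coupling]\label{lem:coupling}
For each \(k\), the following hold.
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item \((V_k,T_k)\eqd(U_k,S_k)\), and this pair is independent of \(V_{<k}\).
\item \(V_k\) and \(X\) are conditionally independent given \((V_{<k},T_k)\).
\end{enumerate}
In particular, \(V:=(V_1,\dots,V_d)\sim\mu_1\otimes\dots\otimes\mu_d\).
\end{lemma}

\begin{proof}
The rank \(\xi_k\) is uniform and independent of \(V_{<k}\). So \(T_k\eqd S_k\), and \(T_k\) is independent of \(V_{<k}\). The variable \(\Lambda_k\) is independent of \((X,V_{<k},T_k)\). Both claims follow, because \(V_k\) is a function of \((T_k,\Lambda_k)\) whose conditional law given \(T_k=t\) is that of \(U_k\) given \(S_k=t\).
\end{proof}

\begin{proposition}[Coordinatewise comparison]\label{prop:compare}
Let \(k\le d\) and \(v\in[0,1]\). Let \(\chi\colon\R\to\R\) be nondecreasing with at most linear growth. Then
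\begin{align}\label{eq:compare}
 \E\bigl[\chi(V_k)\1_{\{X_k\le v\}}\bigr]\le\E\bigl[\chi(U_k)\1_{\{F_S(S)\le v\}}\bigr].
\end{align}
\end{proposition}

The choice \(\chi=\1_{(t,\infty)}\) gives \eqref{eq:sketch}.

\begin{proof}
For \(1\le j\le k\) and \(w\in[0,1]\), define
\begin{align}\label{eq:Phi}
 \Phi_j(w):=\E\bigl[\chi(U_k)\1_{\{F_j(S_j)\le w\}}\bigr]=\int_0^w\E\bigl[\chi(U_k)\mid S_j=F_j^{-1}(s)\bigr]\de s.
\end{align}
The integrand is nondecreasing: this is trivial if \(j=k=d\), and it follows from \ref{L1} otherwise. So \(\Phi_j\) is continuous and convex.

For \(j<k\), let \(K^j\) and \(g^j_w\) be the objects of Section~\ref{sec:cx} for the pair \((U,R)=(U_j,S_{j+1})\). The variable \(U_j\) is independent of \((U_k,S_{j+1})\). Conditioning on it in \eqref{eq:Phi} gives
\begin{align}\label{eq:recursion}
 \Phi_j(w)=\E\,\Phi_{j+1}\bigl(g_w^j(U_j)\bigr).
\end{align}

Next, consider the conditional probabilities
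\[
 \zeta_j:=\PP(X_k\le v\mid V_{<j}),\qquad 1\le j\le k,
\]
so that \(\zeta_1=v\). Fix \(j<k\). Choose a jointly measurable function \(f_y(t)\) with values in \([0,1]\) such that
\[
 \PP(X_k\le v\mid V_{<j},T_j)=f_{V_{<j}}(T_j).
\]
By Lemma~\ref{lem:coupling}(ii), additional conditioning on \(V_j\) does not change this probability. By Lemma~\ref{lem:coupling}(i), the variables \(V_{<j}\), \(V_j\) and \(T_j-V_j\) are independent, and the last two have the laws of \(U_j\) and \(S_{j+1}\). Hence, given \(V_{<j}=y\),
\[
 \zeta_{j+1}=(K^jf_y)(V_j)\qquad\text{and}\qquad\zeta_j=\E f_y(S_j).
\]
We apply Proposition~\ref{prop:cx} to \(f_y\) and the convex function \(\Phi_{j+1}\). Together with \eqref{eq:recursion}, this yields the supermartingale inequality
\[
 \E\bigl[\Phi_{j+1}(\zeta_{j+1})\mid V_{<j}\bigr]\le\Phi_j(\zeta_j).
\]

Finally, \(\{X_k\le v\}=\{F_k(T_k)\le\zeta_k\}\) almost surely by \eqref{eq:rank}, and \((V_k,T_k)\) is independent of \(\zeta_k\). Therefore
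\begin{align}\label{eq:chain}
 \E\bigl[\chi(V_k)\1_{\{X_k\le v\}}\bigr]=\E\Phi_k(\zeta_k)\le\dots\le\E\Phi_1(\zeta_1)=\Phi_1(v),
\end{align}
which is \eqref{eq:compare}.
\end{proof}

\section{Proofs of Section \ref{sec:intro}}\label{sec:proofs}

\subsection{The quadratic distance}

\begin{proof}[Proof of Theorem~\ref{thm:lc}]
By Sklar's theorem, \(\pi\) is the law of a vector \(Y\) with \(Y_k=F_\nu^{-1}(X_k)\), where \(X\sim C\) for some \(C\in\cC_d\). Construct \(V\) by \eqref{eq:constr}, and recall that \(G=F_\nu^{-1}\circ F_S\). Since \(V_k\) and \(U_k\) are centered, Fubini's theorem and Proposition~\ref{prop:compare} with \(\chi(x)=x\) give
\begin{align}\label{eq:cov}
\begin{split}
 \E[V_kY_k]&=-\int_\R\E\bigl[V_k\1_{\{X_k\le F_\nu(y)\}}\bigr]\de y\\
 &\ge-\int_\R\E\bigl[U_k\1_{\{F_S(S)\le F_\nu(y)\}}\bigr]\de y=\E[U_kG(S)].
\end{split}
\end{align}
Summing over \(k\) shows that \(\E|V-Y|^2\) is at most the right side of \eqref{eq:diag}. This proves \eqref{eq:lc}.

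Now let \(\mu_1=\dots=\mu_d=\mu\), and suppose that \(\pi\) gives equality in \eqref{eq:lc}. Then \eqref{eq:cov} is an equality for every \(k\). Fix \(k\ge2\). For almost every \(y\), all terms in \eqref{eq:chain} agree when \(v=F_\nu(y)\) and \(\chi(x)=x\). Consider such a \(v\) in \((0,1)\). By \eqref{eq:recursion},
\[
 \E\Phi_2\bigl((K^1f)(U_1)\bigr)=\E\Phi_2\bigl(g^1_v(U_1)\bigr),\qquad\text{where }f(T_1)=\PP(X_k\le v\mid T_1).
\]
Exchangeability gives \(\Phi_2'=F_2^{-1}/(d-1)\), so \(\Phi_2\) is strictly convex. By Proposition~\ref{prop:cx} and \ref{C2}, Lemma~\ref{lem:rigid} applies to \(f\). Since \(X_1=F_S(T_1)\), we conclude that, up to a null set,
\[
 \{X_k\le v\}=\{X_1\le v\}\qquad\text{or}\qquad\{X_k\le v\}=\{1-X_1\le v\}.
\]
The same alternative occurs for all these \(v\). Indeed, the events \(\{X_k\le v\}\) are nested, whereas for \(v,v'\in(0,1)\) neither of \(\{X_1\le v\}\) and \(\{1-X_1\le v'\}\) contains the other up to a null set. Integrating over \(y\), we obtain signs \(\varepsilon_k\), with \(\varepsilon_1=1\), such that
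\begin{align}\label{eq:signs}
 Y_k=G(\varepsilon_kT_1)\qquad\text{almost surely, for }k=1,\dots,d.
\end{align}

Suppose that \(\nu\) is symmetric. Then \eqref{eq:signs} says that \(\pi\) is a signed diagonal coupling. Conversely, all these couplings give equality. To see this, center \(\nu\), which changes all squared distances by the same constant, and note that coordinate reflections preserve \(\mu^{\otimes d}\). This proves (i).

For (ii), we show that \(\varepsilon_k=-1\) for some \(k\) forces \(\nu\) to be symmetric. Here we follow \cite[Lemma~4.5]{Sch}. The vectors \((\varepsilon_iU_i)_i\) and \((G(\varepsilon_iS))_i\) form a coupling of \(\mu^{\otimes d}\) and \(\pi\). By the symmetry of \(\mu\), its cost equals \eqref{eq:diag}, so it is optimal. By Brenier's theorem \cite{Br} and a reflection of coordinates, the vector field
\[
 b_i(u):=\varepsilon_iG\bigl(\varepsilon_i(u_1+\dots+u_d)\bigr)
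\]
is almost everywhere the gradient of a convex function on the interior of the support of \(\mu^{\otimes d}\). Hence \(\partial_kb_1=\partial_1b_k\) in the sense of distributions. Since \(b_1\) and \(b_k\) depend only on \(u_1+\dots+u_d\), all partial derivatives of \(b_1-b_k\) vanish. Thus \(G(S)+G(-S)\) is almost surely constant. Both summands have law \(\nu\), so \(\nu\) is symmetric.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:coef}]
Translate the cube to \([-\frac12,\frac12]^d\) and apply Theorem~\ref{thm:lc} with \(\mu_k=\nu=\cU(-\frac12,\frac12)\). The value \(w_d\) was computed in Proposition~\ref{prop:diag}. This proves the theorem.

The corollary follows because \(\cW_2\) is a metric, \(C=\Pi_d\) means mutual independence, and \(C\in\cM_d\) means that every bivariate margin of \(C\) lies in \(\cM_2\).
\end{proof}

\subsection{The distance of order one}

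We bound \(\cW_1\) by the average of a horizontal and a vertical flow, in the sense of Beckmann's formulation \cite[Chapter~4]{San}. This flow turns out to be optimal for \(M_2\).

\begin{proof}[Proof of Theorem~\ref{thm:W1}]
Let \((X,Y)\sim C\), and define
\[
 a(u,v):=F_{X|Y=v}(u),\qquad b(u,v):=F_{Y|X=u}(v),\qquad J_C:=(a-u,\,b-v).
\]
Let \(f\) be Lipschitz on \([0,1]^2\). Integration by parts along horizontal lines gives \(\int f\de\Pi_2-\E f(X,Y)=\iint(a-u)\,\partial_1f\). The analogous identity holds along vertical lines. Averaging the two and using Kantorovich--Rubinstein duality, we get
\begin{align}\label{eq:flow}
 \cW_1(C,\Pi_2)=\max_{\operatorname{Lip}(f)\le1}\frac12\iint\langle\nabla f,J_C\rangle\le\frac12\iint|J_C|.
\end{align}
For \(C=M_2\), the vector \(J_C(u,v)\) leads from \((u,v)\) to the nearer of the corners \((0,1)\) and \((1,0)\). Taking for \(f\) the negative distance to this pair of corners gives equality in \eqref{eq:flow}. With \(N(s,t):=\sqrt{s^2+t^2}\), we find
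\[
 \cW_1(M_2,\Pi_2)=\frac12\iint|J_{M_2}|=\frac13\int_0^1N(z,1-z)\de z=\frac16+\frac{\sqrt2}{12}\log(1+\sqrt2).
\]

It remains to compare \(\iint|J_C|\) with \(\iint|J_{M_2}|\). Write \(x_*:=\min\{x,1-x\}\). Put \(\alpha:=a\) if \(u<\frac12\) and \(\alpha:=1-a\) otherwise. Define \(\beta\) from \(b\) and \(v\) in the same way. Then \(|J_C|=N(\alpha-u_*,\beta-v_*)\). For \(0<s<\frac12\), the function
\[
 D(s,t):=N(1-s,t)-N(s,t)=\frac{1-2s}{N(1-s,t)+N(s,t)}
\]
is strictly decreasing in \(t\ge0\). Convexity in \(\beta\in[0,1]\) and then in \(\alpha\in[0,1]\) yields
\begin{align}\label{eq:bilinear}
\begin{split}
 |J_C|&\le N(u_*,v_*)+\alpha D(u_*,v_*)+\beta D(v_*,u_*)+\alpha\beta\bigl[D(u_*,1-v_*)-D(u_*,v_*)\bigr]\\
 &\le N(u_*,v_*)+\alpha D(u_*,v_*)+\beta D(v_*,u_*).
\end{split}
\end{align}
In the open square, the first inequality is strict if \(0<\alpha<1\). Since \(X_*\eqd Y_*\) and \(D(s,\cdot)\) is strictly decreasing,
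\begin{align}\label{eq:fold}
 \iint\alpha D(u_*,v_*)=\int_0^{1/2}\E\bigl[\1_{\{X_*\le s\}}D(s,Y_*)\bigr]\de s\le\int_0^{1/2}\E\bigl[\1_{\{Y_*\le s\}}D(s,Y_*)\bigr]\de s,
\end{align}
with equality if and only if \(X_*=Y_*\) almost surely. The right side does not depend on \(C\), and the same bound holds for the term with \(\beta\). For \(C=M_2\), we have \(\alpha,\beta\in\{0,1\}\) and \(\alpha\beta=0\) almost everywhere, so \eqref{eq:bilinear} and \eqref{eq:fold} are equalities. This proves the bound. By reflection, both members of \(\cM_2\) attain it.

Conversely, suppose that \(C\) attains the bound. Then \(X_*=Y_*\) almost surely and \(a\in\{0,1\}\) almost everywhere. Thus, for almost every \(v<\frac12\), given \(Y=v\) either \(X=v\) almost surely or \(X=1-v\) almost surely. Put \(\theta(v):=1\) in the first case and \(\theta(v):=0\) in the second. On the triangle \(\{v<u_*\}\), we then have \(J_C=(\theta(v)-u,-v)\) almost everywhere.

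A maximizer \(f\) in \eqref{eq:flow} satisfies \(\nabla f=J_C/|J_C|\) almost everywhere on this triangle. For \(s<\frac12\) and almost every \(v<s\), it follows that
\[
 f(1-s,v)-f(s,v)=(2\theta(v)-1)\int_s^{1-s}\frac{u}{N(u,v)}\de u.
\]
The left side is continuous in \(v\), and the integral is continuous and positive. Hence \(\theta\) is almost everywhere constant on \((0,\frac12)\). So \(\{Y<\frac12\}\) coincides almost surely with \(\{X<\frac12\}\) or with \(\{X>\frac12\}\). Together with \(X_*=Y_*\), this gives \(X=Y\) or \(X=1-Y\).
\end{proof}

\subsection{Counterexamples}

For Theorem~\ref{thm:fail}(i), we reverse a short piece of the diagonal at a corner. The optimal transport to \(M_2\) need not be known for this. We compare both copulas with the measure in which that piece is collapsed to a point.

\begin{proof}[Proof of Theorem~\ref{thm:fail}(i)]
Let \(Z\sim\cU(0,1)\), and let \(a>0\) be small. Let \(C_a\) be the law of the vector that equals \((a-Z,Z)\) if \(Z\le a\) and \((Z,Z)\) otherwise. It is a copula. Let \(N_a\) be the law of \(\max\{Z,a\}e\). All asymptotic notation refers to \(a\downarrow0\) with \(p\) fixed, and is uniform in the other variables. Put
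\[
 m:=\frac{p-1}2\ge\frac92,\qquad\kappa:=\sqrt2\Bigl(\frac4\pi\Bigr)^m,\qquad c(u,z):=|u-ze|^p.
\]
For \(b\in\R^2\), put
\[
 s(b):=|b|^{p-2}(b_1+b_2),\qquad\ell(b):=|b|^{p-2}\min\{b_1,b_2\}.
\]
Both functions are continuous and positively homogeneous of degree \(2m\). Convexity of \(c(u,\cdot)\) gives, for \(0\le z<z'\),
\begin{align}\label{eq:slope}
 p(z'-z)\,s(u-z'e)\le c(u,z)-c(u,z')\le p(z'-z)\,s(u).
\end{align}

Let \((U,Z_ae)\) be an optimal coupling of \(\Pi_2\) and \(N_a\), and let \(\Sigma\) be the support of \((U,Z_a)\). By Kantorovich duality, there are continuous functions \(\phi,\psi\) with \(\phi(u)+\psi(z)\le c(u,z)\) on \([0,1]^2\times[a,1]\) and equality on \(\Sigma\). In particular,
\begin{align}\label{eq:mono}
 c(u,z)+c(u',z')\le c(u,z')+c(u',z)\qquad\text{for }(u,z),(u',z')\in\Sigma.
\end{align}

\emph{Step 1: if \((u',z')\in\Sigma\) and \(|u'|\le2\sqrt a\), then \(z'\le100a\).}
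Suppose that \(z'>100a\). Since \(\PP(Z_a\le100a)=100a>25\pi a=\PP(|U|<10\sqrt a)\), there is \((u,z)\in\Sigma\) with \(z\le100a\) and \(|u|\ge10\sqrt a\). Put
\[
 b:=u-ze,\qquad b':=u'-ze,\qquad y:=(z'-z)e,\qquad r:=|b|,\qquad t:=|y|>0.
\]
The angle between \(u\) and \(e\) is at most \(\pi/4\). For small \(a\), we therefore have \(|b'|\le r/4\) and \(\langle b,y\rangle\ge\frac23rt\). Thus \(|b-y|^2\le r^2+t^2-\frac43rt\).

If \(t\le r/2\), then
\[
 |b|^p-|b-y|^p\ge\tfrac56r^{p-1}t>p(r/4)^{p-1}t\ge|b'|^p-|b'-y|^p.
\]
If \(t>r/2\), then \(|b-y|\le\max\{r,t-r/4\}\), as one sees by separating the cases \(t\le4r/3\) and \(t>4r/3\). Moreover, \(|b'|<\min\{r,t-r/4\}\) and \(|b'-y|\ge t-r/4\).

In both cases, \(|b-y|^p+|b'|^p<|b|^p+|b'-y|^p\). This contradicts \eqref{eq:mono}.

\emph{Step 2: upper bound for \(M_2\).}
Let \(A:=\{Z_a=a\}\), so that \(\PP(A)=a\). We claim that
\begin{align}\label{eq:quant}
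 \PP\bigl(A\cap\{s(U)\le\kappa v^m+o(a^m)\}\bigr)\ge v\qquad\text{for }0<v\le a.
\end{align}
Let \(B_v\) be the quarter disc of area \(v\) centered at the origin. On it, \(s\le\kappa v^m\). If \(\{U\in B_v\}\subseteq A\) almost surely, then \eqref{eq:quant} follows. Otherwise, there is \((u',z')\in\Sigma\) with \(u'\in B_v\) and \(z'>a\). By Step~1, \(z'\le100a\). For every \((u,a)\in\Sigma\), \eqref{eq:mono} and \eqref{eq:slope} give
\[
 s(u-z'e)\le s(u')\le\kappa v^m.
\]
As \(u_1+u_2\ge|u|\), this forces \(|u|=O(\sqrt a)\). Homogeneity and local uniform continuity of \(s\) then give \(s(u)\le\kappa v^m+o(a^m)\). So \eqref{eq:quant} holds in this case too.

On \(A\), replace \(Z_a\) by a variable \(\tilde Z\) that, conditionally on \(A\), is uniform on \([0,a]\) and comonotone with \(s(U)\). The result is a coupling of \(\Pi_2\) and \(M_2\). By \eqref{eq:quant}, we have \(s(U)\le\kappa\tilde Z^m+o(a^m)\) on \(A\). Hence \eqref{eq:slope} yields
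\begin{align}\label{eq:upper}
\begin{split}
 \cW_p^p(M_2,\Pi_2)-\cW_p^p(N_a,\Pi_2)&\le p\int_0^a(a-v)\bigl(\kappa v^m+o(a^m)\bigr)\de v\\
 &=\frac{p\kappa a^{m+2}}{m+1}\Bigl(\frac1{m+2}+o(1)\Bigr).
\end{split}
\end{align}

\emph{Step 3: lower bound for \(C_a\).}
Since \(\PP(|U|\le2\sqrt a)=\pi a>2a\), there is \((u',z')\in\Sigma\) with \(|u'|\le2\sqrt a\) and \(z'\ge2a\). By Step~1, \(z'\le100a\). For all \(u\in[0,1]^2\), we have \(\phi(u)+\psi(a)\le c(u,a)\). By \eqref{eq:slope}, we also have
\begin{align*}
 \phi(u)+\psi(a)&\le c(u,z')+c(u',a)-c(u',z')\\
 &\le c(u,a)-p(z'-a)\bigl(s(u-z'e)-s(u')\bigr).
\end{align*}
For \(x=(a-z,z)\) with \(0\le z\le a\), convexity gives \(|u-x|^p\ge c(u,a)+pa\,\ell(u-ae)\). Altogether,
\begin{align}\label{eq:slack}
 |u-x|^p-\phi(u)-\psi(a)\ge pa\Bigl[\ell(u-ae)+\bigl(s(u-z'e)-s(u')\bigr)_+\Bigr].
\end{align}
Write \(u=\sqrt a\,w\), and divide the bracket by \(a^m\). On bounded sets of \(w\), the result is at least \(\ell(w)-o(1)\). For \(|w|\ge1\) and small \(a\), it is at least \(\frac12|w|^{p-1}-2^p\), which tends to infinity with \(|w|\). For every fixed \(L>0\), the right side of \eqref{eq:slack} is therefore at least
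\begin{align}\label{eq:slack2}
 pa^{m+1}\bigl(\min\{\ell(w),L\}-o(1)\bigr).
\end{align}

We take \(L:=\frac\kappa2(1-\frac1m)^m\). Polar coordinates and the bound \(\sin\theta\ge2\sqrt2\,\theta/\pi\) on \([0,\pi/4]\) show that the set \(\{w\in[0,\infty)^2:\ell(w)\le t\}\) has area
\[
 t^{1/m}\int_0^{\pi/4}(\sin\theta)^{-1/m}\de\theta\le t^{1/m}\,\frac\pi4\,2^{1/(2m)}\frac m{m-1}=(t/L)^{1/m}.
\]
Now let \((U',X)\) be any coupling of \(\Pi_2\) and \(C_a\), and put \(A':=\{X_2\le a\}\). Since \(\PP(A')=a\), the area bound gives
\[
 \E\bigl[\1_{A'}\min\{\ell(U'/\sqrt a),L\}\bigr]\ge\int_0^La\bigl(1-(t/L)^{1/m}\bigr)\de t=\frac{aL}{m+1}.
\]
On \(A'\), we use \eqref{eq:slack} and \eqref{eq:slack2}. Outside \(A'\), we use \(|U'-X|^p\ge\phi(U')+\psi(X_2)\). Since \(\E\phi(U')+\E\psi(\max\{X_2,a\})=\cW_p^p(N_a,\Pi_2)\), we obtain
\begin{align}\label{eq:lower}
 \cW_p^p(C_a,\Pi_2)-\cW_p^p(N_a,\Pi_2)\ge\frac{p\kappa a^{m+2}}{m+1}\Bigl(\frac12\Bigl(1-\frac1m\Bigr)^m-o(1)\Bigr).
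\end{align}

The function \((1-1/m)^m\) is increasing. For \(m\ge9/2\), we thus have
\[
 \frac12\Bigl(1-\frac1m\Bigr)^m\ge\frac12\Bigl(\frac34\Bigr)^4=\frac{81}{512}>\frac2{13}\ge\frac1{m+2}.
\]
Comparing \eqref{eq:upper} with \eqref{eq:lower} gives \(\cW_p(C_a,\Pi_2)>\cW_p(M_2,\Pi_2)\) for small \(a\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fail}(ii) and (iii)]
Let \(U\sim\Pi_d\) and \(D:=\frac1d\sum_i(U_i-\frac12)^2\). The variable \(D\) has a continuous distribution on \([0,\frac14]\) with mean \(\frac1{12}\).

(ii) We use a theorem of Wang and Wang \cite{WW}: if a law has a nonincreasing density on \([0,1]\) and mean at least \(1/d\), then there are \(d\) variables with this law whose sum is constant. We apply it to the law of \(U_1^2\), which has mean \(1/3\). Taking square roots gives \(C\in\cC_d\) such that \(X\sim C\) satisfies \(|X|^2=d/3\) almost surely. For \(d=3\), one can simply take the uniform law on the positive octant of the unit sphere.

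In every coupling, \(|U-X|\ge\sqrt{d/3}-|U|\). Hence \(\cW_p(C,\Pi_d)\ge(\sqrt{d/3}-\delta)\,\PP(|U|\le\delta)^{1/p}\) for all \(\delta>0\), and so
\[
 \liminf_{p\to\infty}\cW_p(C,\Pi_d)\ge\sqrt{d/3}.
\]

For the diagonal, put \(H(r):=\PP(D\ge r)\) and \(\sigma:=\operatorname{sign}\sum_i(U_i-\frac12)\). The sign \(\sigma\) is symmetric and independent of \(D\). So \(Z:=\frac12+\frac12\sigma H(D)\) is uniform on \((0,1)\). By the choice of \(\sigma\),
\[
 \frac1d|U-Ze|^2\le D+\frac14H(D)^2\le\gamma:=\max_{0\le r\le1/4}\Bigl(r+\frac14H(r)^2\Bigr).
\]
We check that \(\gamma<\frac13\). For \(r\le\frac1{12}\), we have \(r+\frac14H(r)^2<\frac13\), because \(H\le1\) and \(H(\frac1{12})<1\). For \(\frac1{12}<r\le\frac14\), Markov's inequality bounds this expression by \(r+1/(576r^2)\). The latter function is convex, with values \(\frac13\) at \(\frac1{12}\) and \(\frac5{18}\) at \(\frac14\), so it is also smaller than \(\frac13\). Thus \(\cW_p(M_d,\Pi_d)\le\sqrt{\gamma d}<\sqrt{d/3}\) for all \(p\), which proves (ii).

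(iii) Let \(Z,Z'\sim\cU(0,1)\) have a fixed joint law. Let \(X\) have its first \(\lfloor d/2\rfloor\) coordinates equal to \(Z\) and the others equal to \(Z'\), and call its law \(C^{(d)}\). In every coupling of \(U\) and \(X\),
\[
 \Bigl|\frac2d\sum_i(U_i-\tfrac12)(X_i-\tfrac12)\Bigr|\le\frac1d\Bigl|\sum_{i\le d/2}(U_i-\tfrac12)\Bigr|+\frac1d\Bigl|\sum_{i>d/2}(U_i-\tfrac12)\Bigr|.
\]
As \(d\to\infty\), the right side tends to \(0\) and \(D\) tends to \(\frac1{12}\) in \(L^1\). Neither quantity depends on the coupling. Since \(t\mapsto t^{p/2}\) is uniformly continuous on \([0,1]\), we obtain
\[
 \lim_{d\to\infty}d^{-p/2}\,\cW_p^p(C^{(d)},\Pi_d)=\E\Bigl[\Bigl(\frac1{12}+\frac{(Z-\frac12)^2+(Z'-\frac12)^2}2\Bigr)^{p/2}\Bigr].
\]
The choice \(Z'=Z\) gives \(M_d\). For \(p<2\), strict concavity makes the limit strictly larger for \(Z'=Z+\frac12\bmod1\).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:marg}]
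For fixed marginals, a larger quadratic distance is equivalent to a smaller maximal value of \(\E\langle U,Y\rangle\) over all couplings. Here \(U\sim\mu^{\otimes d}\), and we put \(S:=\sum_iU_i\).

(i) Let \(L:=4d\) and \(\delta:=4^{-d}\). Let \(\mu\) be the symmetric law with
\[
 \mu(\{0\})=\tfrac12,\qquad\mu(\{L\})=\tfrac14-\delta,\qquad\mu(\{L+1\})=\mu(\{L+2\})=\tfrac\delta2.
\]
By reflection, it suffices to find a coupling farther from \(\mu^{\otimes d}\) than \(\Delta_\mu\). Let \(\eta\sim\mu\). We compare \(Y=\eta e\) with the vector obtained from it by interchanging the values \(L+1\) and \(L+2\) in the first coordinate. Both vectors have laws in \(\Gamma_d(\mu)\). For either one, with \(b_i:=(Y_i-L)_+\),
\begin{align}\label{eq:split}
 \E\langle U,Y\rangle=\E[S\min\{\eta,L\}]+dL\,\E(\eta-L)_++\E\sum_ib_i(U_i-L).
\end{align}

The event \(\{S\ge dL\}\) equals \(\{\min_iU_i\ge L\}\) and has probability \(\delta\). Moreover, \(\PP(S>dL)\le d\,4^{1-d}\delta\le\delta/2\). For the diagonal, couple \(S\) and \(\eta\) comonotonically. Then \(\{\eta>L\}=\{S\ge dL\}\), and \(\eta=L+2\) on \(\{S>dL\}\). So the first term in \eqref{eq:split} is as large as possible, and the last equals \(2\E(S-dL)_+\).

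For the modified vector, either all \(b_i\) vanish, or all lie in \(\{1,2\}\) and \(b_1\ne b_2\). In the latter case, if some \(U_i\le0\), then \(\sum_ib_i(U_i-L)\le-L+4(d-1)<0\). Hence, in every coupling,
\[
 \sum_ib_i(U_i-L)\le2(S-dL)_+.
\]
On the event \(\{U=(L+1)e\}\), the two sides differ by at least \(1\). So the maximal value of \eqref{eq:split} is smaller than for the diagonal by at least \((\delta/2)^d\).

(ii) The maximal value of \(\E\langle U,Y\rangle\) is \(\E|U_1+U_2-c|\) for the diagonal, where \(c\) is a median of \(U_1+U_2\). For the antidiagonal, it is \(\E|U_1-U_2|\). Writing \(|x-y|=\int(\1_{\{x\le t\}}-\1_{\{y\le t\}})^2\de t\), we obtain the energy distance identity
\[
 \E|U_1+U_2-c|-\E|U_1-U_2|=\int_\R\bigl(F_{U_1}(t)-F_{c-U_1}(t)\bigr)^2\de t.
\]
The right side is positive because \(\mu\) has no center of symmetry. So the antidiagonal is strictly farther from \(\mu\otimes\mu\) than \(\Delta_\nu\).
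\end{proof}

\end{document}
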